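\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\MTF}{\mathsf{MTF}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\RLX}{\mathtt{RLX}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\Count}{\textsc{Count}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\title{Hardness of Locally Decoding the Burrows-Wheeler Transform\\ in Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
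The \texttt{bzip} compressor applies the Burrows-Wheeler Transform (BWT), Move-to-Front coding, run-length coding and arithmetic coding. Sinha and Weinstein showed how to decode any character of an $n$-letter text in time $t$ by storing about $n/t$ bits beyond the compressed size. On highly compressible texts this additive term dominates. For Lempel-Ziv, grammar and run-length BWT compression, it can be traded for a polylogarithmic factor. We give evidence that for \texttt{bzip} it cannot be reduced by any polynomial factor.

Our main result is that $S$ bits of \emph{total} space and query time $T$ must satisfy $S\cdot T\ge n^{1-\eps}$, even on binary texts that compress to $n^{\eps}$ bits, for every $\eps>0$. This holds in the word-RAM with unbounded preprocessing, unless nondeterministic circuits can count the satisfying assignments of Boolean formulas exponentially faster than exhaustive search. The same bound holds for locating a pattern.

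Some assumption is necessary: we show that space and time polynomial in the compressed size are achievable if and only if $\PSPACE\subseteq\Ppoly$. Unconditionally, decoding one character of a compressed file is $\PSPACE$-complete, and local decoding is complete, in the cell-probe model, for all static problems with space-bounded queries. The key component is a simulation of reversible circuits by the inverse BWT with almost no loss in length, which lets us turn a data structure into a short sum-check proof.
\end{abstract}

\section{Introduction}\label{sec_intro}

The Burrows-Wheeler Transform \cite{BW} sorts the rotations of a text $x$ and outputs their last letters. The resulting string $\BWT(x)$ is usually compressed in three steps: each letter is replaced by its Move-to-Front rank, runs of zeros are replaced by their lengths, and the result is coded at its zeroth-order entropy. Following Sinha and Weinstein \cite{SW}, we call this compressor $\RLX$, or \texttt{bzip}, and write $|\RLX(x)|$ for its output length in bits.

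The transform is inverted one character at a time, from the end of the text. The standard way to reach a character sooner is \emph{sampling}: store the state of the decoder at every $t$-th position \cite{FM}. Sinha and Weinstein combined sampling with a succinct rank structure, and obtained decoding time $O(t)$ in
\[
|\RLX(x)|+\tilde O(n/t)+n^{1-\Omega(1)}
\]
bits. They gave the same trade-off for reporting the occurrences of a pattern, and asked for the least possible redundancy.

The term $n/t$ does not shrink when the text becomes more compressible. If $|\RLX(x)|=\sqrt n$ and we want polylogarithmic time, the samples alone take nearly $n$ bits. Other compressors do not have this problem. A grammar \cite{Bille}, an LZ77 parse \cite{Rytter} and a run-length encoded BWT \cite{GNP} all support access in $O(\lg n)$ time, in space that exceeds their own by a polylogarithmic factor. This suggests a more permissive version of the question, in which the data structure is not even required to be succinct.

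\begin{quote}
\textbf{Problem 1.} \emph{If a data structure may use $|\RLX(x)|^{O(1)}$ bits for free, can it decode characters in time $t$ with polynomially fewer than $n/t$ additional bits?}
\end{quote}

We show that a positive answer would give an exponential improvement over exhaustive search. Let $\Count_{m,d}$ be the following problem: given a Boolean formula of depth $d$ and fan-in two on $m$ variables, and a number $N\le 2^m$, decide whether the formula has exactly $N$ satisfying assignments.

\begin{hypothesis}\label{hyp}
There is no $\gamma>0$ such that $\Count_{m,\lceil\gamma m\rceil}$ has nondeterministic circuits of size $2^{(1-\gamma)m}$ for all large $m$.

\emph{Strong form:} for every $\gamma>0$ there is a constant $D$ such that this size is not achievable, for all large $m$, even for $\Count_{m,\lceil D\lg m\rceil}$.
\end{hypothesis}

The strong form implies the first. Both follow if there is no fixed exponential saving for refuting polynomial-size CNFs with nondeterministic circuits. Section \ref{sec_related} discusses their status. Our main result is that, under this hypothesis, sampling is optimal along the whole trade-off curve.

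\begin{theorem}[Sampling is Optimal]\label{thm_main}
Assume Hypothesis \ref{hyp} and let $0<\eps<1$. No word-RAM data structure decodes characters with $S$ bits of total space and query time $T$ satisfying
\[
S\cdot T\le n^{1-\eps}
\]
on all sufficiently long texts $x\in\zo^n$ with $|\RLX(x)|\le n^{\eps}$. The same holds for locating a pattern of length $O(\lg^2 n)$ that occurs exactly once. Under the strong form of the hypothesis, both statements hold for texts with $|\RLX(x)|\le(\lg n)^{O_\eps(1)}$.
\end{theorem}

The data structure may encode the text in any way, preprocessing may take any amount of time, and queries may be randomized. In particular, Problem 1 has a negative answer.

\begin{corollary}\label{cor_main}
Assume Hypothesis \ref{hyp}. For all constants $C\ge1$ and $0<\eps<1$ and every $t=t(n)\le n^{1-\eps}$, no word-RAM data structure decodes characters in time $t$ using $|\RLX(x)|^C+n^{1-\eps}/t$ bits.
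\end{corollary}

By contrast, \emph{counting} the occurrences of a pattern takes $O(\lg n)$ time per letter in $O(|\RLX(x)|\lg n)$ bits (Section \ref{sec_rlx}). Our hard texts are therefore easy to search and hard to read.

Our second result identifies the exact assumption needed for a superpolynomial lower bound.

\begin{theorem}[Complexity of Decoding]\label{thm_pspace}
For binary texts:
\begin{enumerate}
\item[(a)] Given $\RLX(x)$ and a position $i$, deciding whether $x[i]=1$ is $\PSPACE$-complete.
\item[(b)] There is a word-RAM data structure that decodes characters with $S,T\le|\RLX(x)|^{O(1)}$ if and only if $\PSPACE\subseteq\Ppoly$.
\item[(c)] If some language in linear space requires circuits of size $2^{\Omega(m)}$, then every such decoding structure has $S+T\ge n^{\Omega(1)}$ on a family of texts with $|\RLX(x)|\le(\lg n)^{O(1)}$.
\end{enumerate}
\end{theorem}

Our third result concerns the cell-probe model, where computation is free. It says that local decoding of \texttt{bzip} is as hard as any static problem whose queries can be answered in small space. This class includes set disjointness, partial match and 3SUM-indexing.

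\begin{theorem}[Cell-Probe Completeness]\label{thm_cell}
The following statements are equivalent in the cell-probe model.
\begin{enumerate}
\item[(a)] Every binary text can be stored in $|\RLX(x)|\cdot(\lg n)^{O(1)}$ bits so that each character is decoded with $(\lg n)^{O(1)}$ probes.
\item[(b)] Every problem whose queries to an $H$-bit database are answered by a Turing machine in work space $s\ge\lg H$ has a data structure with $H\cdot s^{O(1)}$ bits and $s^{O(1)}$ probes.
\end{enumerate}
\end{theorem}

\paragraph{What is not proved.}
Theorem \ref{thm_main} is conditional. By Theorem \ref{thm_pspace}(b), an unconditional proof would separate $\PSPACE$ from $\Ppoly$. Our results also rely on the last stage coding at the entropy, as it does in the space bound of \cite{SW}. They remain true if $\BWT(x)$ is compressed by a grammar or by LZ77 instead. They do not apply to Huffman coding, as used in \texttt{bzip2}, which spends at least one bit on each run boundary of the BWT; there the structure of \cite{GNP} is within a polylogarithmic factor. We do not settle whether $O(r)$ words suffice for fast access to a text whose BWT has $r$ runs.

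\paragraph{Techniques.}
Move-to-Front turns an alternation $abab\cdots$ into a run of ones, which can cost almost nothing to entropy-code. Inverting the BWT on an alternation separates even positions from odd ones, and so reads the lowest bit of the decoder's state. We use this to make the decoder run an arbitrary reversible circuit. For Theorem \ref{thm_main}, the circuit computes all messages of a sum-check prover. A data structure for the resulting text is then a short proof, which can be guessed and checked quickly.

\subsection{Related Work}\label{sec_related}

Sinha and Weinstein \cite{SW} proved a cell-probe lower bound of $\Omega(n/t^2)$ on the redundancy. It applies to data structures that evaluate the BWT permutation in both directions, for $t=O(\sqrt{\lg n/\lg\lg n})$. That bound is unconditional, but it concerns incompressible texts and says nothing once a constant factor of extra space is allowed. Lower bounds that allow such slack are known for BWT-based and grammar-based compression \cite{CVY,KK,DK}, and are at most logarithmic in $n$. Substantially higher cell-probe bounds face a well-known barrier \cite{DGW}.

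Grammar compression has been applied to the BWT in text indexes \cite{ONB}. The effect of the transform on dictionary compressibility was studied by Bannai, I and Nakashima \cite{BIN}. Fici and Gabory \cite{FG} exhibit words with nearly maximal substring complexity whose BWT has a description of logarithmic size. So it was known that the BWT can be exponentially more compressible than the text. Our results concern the cost of accessing such a representation.

The closest work in technique is Eppstein's \cite{Epp}. He proved that iterating a piecewise linear bijection of the integers is complete for $\mathsf{FP}^{\PSPACE}$, whereas iterating an integer interval exchange takes polynomial time. We take from him the idea of simulating reversible circuits by piecewise linear maps. We need in addition that the map is the LF mapping of a binary text, that it is a single cycle, and that its domain is barely larger than the running time. We also use the reversible simulations of Bennett \cite{Ben} and of Lange, McKenzie and Tapp \cite{LMT}, and the register programs of Ben-Or and Cleve \cite{BC}.

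The idea that a small description of the sum-check prover yields a Merlin-Arthur proof goes back to Lund, Fortnow, Karloff and Nisan \cite{LFKN}. Williams \cite{Wil} gave Merlin-Arthur protocols that count in time about $2^{m/2}$. Our reduction is a fine-grained version of the former idea. Gajulapalli, Golovnev, King and Saraogi \cite{GGKS} derive lower bounds with unbounded preprocessing from non-uniform hypotheses, by supplying the data structure for one universal instance as advice. Our data structure depends on the instance, so it has to be guessed and verified.

Hypothesis \ref{hyp} is modeled on the non-uniform nondeterministic strong exponential time hypothesis of Carmosino et al.\ \cite{CGIMPS}. As in \cite{AHVW}, general formulas replace $k$-CNFs. This replacement matters, since recent preprints give $2^{o(m)}$-time algorithms for $k$-CNFs with fixed $k$ \cite{OAI,Ant}. We know of no fixed exponential saving for CNFs of arbitrary polynomial size, and the first form of the hypothesis allows formulas of exponential size. Theorem \ref{thm_reduction} states our reduction without any hypothesis.

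\paragraph{Organization.}
Section \ref{sec_prelims} gives background and Section \ref{sec_overview} outlines the proofs. Section \ref{sec_sim} constructs the texts. Section \ref{sec_lb} proves Theorem \ref{thm_main} and Corollary \ref{cor_main}. Section \ref{sec_complete} proves Theorems \ref{thm_pspace} and \ref{thm_cell}.

\section{Background and Preliminaries}\label{sec_prelims}

Logarithms are in base two, and positions in a string start at $0$. We identify a bit string with the integer it represents, most significant bit first. \emph{Bit $j$} of an integer is the coefficient of $2^j$. If the symbols of a string $z$ have frequencies $f_\sigma$, then $H_0(z)=\sum_\sigma f_\sigma\lg(|z|/f_\sigma)$.

\paragraph{Data structures.}
We use the standard word-RAM with word size $w=\Theta(\lg n)$. A data structure consists of one query program and, for each text, a \emph{memory image} of $S\ge1$ bits. The image may be obtained in any way. The program receives $n$ and a query, may use random bits and scratch memory, and must answer correctly with probability at least $2/3$ within $T\ge 1$ steps. Both $S$ and $T$ may depend on the text. The query $\textsc{Access}(i)$ returns $x[i]$. A \textsc{Locate} query receives a pattern of length $O(\lg^2n)$ that occurs exactly once in $x$, and returns its position.

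\subsection{The Burrows-Wheeler Transform and the LF Mapping}

Let $\$$ be a new smallest letter. Then $\BWT(x)$ lists the last letters of the rotations of $x\$$, taken in lexicographic order. For any string $K$ of length $N$ over an ordered alphabet, its \emph{LF mapping} is
\[
\LF(i)=|\{j: K[j]<K[i]\}|+|\{j<i:K[j]=K[i]\}| .
\]
It is the unique permutation of $\{0,\dots,N-1\}$ that sorts the pairs $(K[i],i)$. For $K=\BWT(x)$ we have $x[n-1-\tau]=K[\LF^\tau(0)]$, and this is the usual decoder. We need the following classical converse (see \cite{GR}), whose proof is recalled in Appendix \ref{app_lf}.

\begin{fact}\label{fact_lf}
Suppose that the LF mapping of $K$ is a single cycle. Define a word $u$ by $u[N-1-\tau]=K[\LF^\tau(0)]$ for $0\le\tau<N$. Then the rotations of $u$ are distinct, $u$ is the smallest of them, and $K$ lists their last letters in sorted order.
\end{fact}

\subsection{The $\RLX$ Compression Benchmark}\label{sec_rlx}

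Move-to-Front coding keeps the letters in a list, initially sorted. It replaces each letter of its input by that letter's current position in the list, and moves the letter to position $0$. Let $\bar m$ be obtained from $\MTF(\BWT(x))$ by replacing each maximal run of zeros with one symbol that names its length. We let $|\RLX(x)|$ be $\lceil H_0(\bar m)\rceil$ plus the size of the frequency table of $\bar m$, which has $\Theta(\lg n)$ bits for each distinct symbol. The data structure of \cite{SW} has leading term $H_0(\bar m)$. Charging for the table only strengthens our lower bounds.

\begin{definition}[Stripes]
A \emph{stripe} is a nonempty prefix of $abab\cdots$, where $a=b$ is allowed. A \emph{stripe list} for a string writes it as a concatenation of stripes, each given by its two letters and its length in binary.
\end{definition}

\begin{lemma}\label{lem_stripes}
Let $x\in\zo^n$, and let $p$ be the least number of stripes in a stripe list for $\BWT(x)$. Then $|\RLX(x)|=O(p\lg n)$ and $p=O(|\RLX(x)|)$.
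\end{lemma}

The proof is in Appendix \ref{app_rlx}. There we also fix a file format, and note that files and stripe lists can be converted into each other in polynomial time.

Lemma \ref{lem_stripes} gives the upper bound that Theorem \ref{thm_main} matches. Store with each stripe its starting position and the letter counts before it. This takes $O(|\RLX(x)|\lg n)$ bits and supports rank queries on $\BWT(x)$ in $O(\lg n)$ time. By \cite{FM}, rank queries suffice to count pattern occurrences, and $O((n/t)\lg n)$ more bits give \textsc{Access} and \textsc{Locate} in $\tilde O(t)$ time. So $S\cdot T=\tilde O(n)$ is achievable for every $t\le n/|\RLX(x)|$.

\subsection{Clocked Reversible Circuits}

A \emph{gate of width $e$} applies an arbitrary permutation of $\zo^e$ to $e$ specified wires. Its \emph{weight} is $2^e$. A \emph{reversible circuit} is a sequence of gates, and its weight is the sum of their weights.

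\begin{definition}[Clocked circuit]
A reversible circuit $G$ on $a$ work wires and $q$ clock wires is \emph{clocked} if it computes a map $(y,c)\mapsto(g_c(y),c)$, where $y\in\zo^a$ and $c\in\zo^q$. For $0\le c\le2^q$ we write
\[
y^{(c)}=g_{c-1}\circ\dots\circ g_1\circ g_0(y).
\]
\end{definition}

\section{Technical Overview}\label{sec_overview}

All three theorems rest on the following simulation.

\begin{theorem}[The Inverse BWT is Universal]\label{thm_sim}
Let $G$ be a clocked circuit of weight $W$ with $a$ work wires and $q$ clock wires, and put $s=a+q+1$. There is a text $x\in\zo^n$ with
\[
2^s\le n\le 2^s\cdot W\,(s+\lg W)^{O(1)}
\qquad\text{and}\qquad
|\RLX(x)|\le W\,(s+\lg W)^{O(1)},
\]
such that for all $y\in\zo^a$ and $0\le c\le2^q$:
\begin{enumerate}
\item[(i)] given $y$ and $c$, each bit of $y^{(c)}$ is the answer to one \textsc{Access} query;
\item[(ii)] given $y^{(c)}$ and $c$, one \textsc{Locate} query reveals $y$.
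\end{enumerate}
These queries, and a stripe list for $\BWT(x)$, are computable from $G$ in time $(W+s)^{O(1)}$. The queries and the length $n$ depend only on the wiring of $G$, and not on the permutations applied by its gates.
\end{theorem}

\subsection{Proof Overview of Theorem \ref{thm_sim}}

Consider the string $0101\cdots01$ of length $2^s$. Its LF mapping moves the last bit of an $s$-bit position to the front, so it rotates a register. If we cut the string into $2^{e-1}$ equal intervals and choose the two letters of each interval freely, the LF mapping can also apply any permutation to the $e$ leading bits. One block of this kind for each instruction gives a string whose LF mapping runs a program.

For this string to be a BWT, its LF mapping must be a single cycle, including all states that the computation never reaches. We therefore run the computation forward, run it backward, and add one to its initial state. This joins the runs from all initial states into one cycle and only doubles the number of states. Finally, a self-synchronizing code reduces the alphabet to two letters and keeps the number of stripes small.

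\subsection{Lower Bound Overview}

Let the clock range over the assignments to a formula, and let the work wires count the satisfying ones modulo a small prime. Then the text has length about $2^m$ and contains the count. This already makes decoding from the file hard. It says nothing about data structures, because preprocessing can simply store the count.

A nondeterministic circuit can guess the memory image, but it must then check that the image is honest. So we put into the text every message that a sum-check prover could be asked to send. If the variables are grouped into large blocks, the text still has length about $2^m$. A verifier tests a guessed image with few queries, in time about $T$. A union bound over all $2^S$ images shows that about $S$ fixed choices of the verifier's coins suffice. The result is a nondeterministic circuit of size about $S\cdot T$, and so $S\cdot T$ must be about $2^m$ or more.

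\section{Simulating Reversible Circuits by the Inverse BWT}\label{sec_sim}

In this section we prove Theorem \ref{thm_sim}.

\paragraph{Setup and Notation.}
A \emph{shift program} acts on a register $v=v_1\cdots v_s$ of $s\ge 2$ bits. It is a nonempty sequence of steps of the following two kinds. Each step is a permutation of $\zo^s$ and gives a \emph{label} to every $v$.
\begin{itemize}
\item A \emph{shift} of width $e\le s$ is specified by a permutation $\pi$ of $\zo^e$. It maps
\[
v\ \longmapsto\ \pi(v_sv_1\cdots v_{e-1})\,v_e\cdots v_{s-1}.
\]
The label of $v$ is $\pi(v_sv_1\cdots v_{e-1})$, and the weight of the step is $2^e$. The \emph{plain shift} has $e=1$ and $\pi$ the identity.
\item An \emph{increment} maps $v$ to $v+1\bmod 2^s$. The label is $0$ if the result is $0$, and is $1$ otherwise. The weight is $2$.
\end{itemize}
The weight of a program is the sum of the weights of its steps.

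\subsection{Reducing the Alphabet}

For a letter $\alpha=\alpha_1\cdots\alpha_\kappa\in\zo^\kappa$, let
\[
\code(\alpha)=001\,\alpha_1 1\,\alpha_2 1\cdots\alpha_\kappa1 ,
\]
a string of length $\lambda=2\kappa+3$. We extend $\code$ to words letter by letter. It preserves lexicographic order. In any concatenation of codewords, $00$ occurs exactly at the starts of the codewords.

\begin{lemma}\label{lem_binary}
Let $K$ be a string over $\zo^\kappa$ that consists of $p$ stripes and whose LF mapping is a single cycle. Let $u$ be the word of Fact \ref{fact_lf} and let $x=\code(u)$. Then $\BWT(x)$ consists of at most $2\lambda p+2$ stripes, which can be computed from those of $K$ in polynomial time.
\end{lemma}

\begin{proof}
We first sort the rotations of $x$ without the letter $\$$, viewing each rotation as an infinite periodic string. Let $\omega_0<\dots<\omega_{N-1}$ be the rotations of $u$, so that $\omega_i$ is preceded by $K[i]$. The rotations of $x$ are the strings $z\cdot\code(\omega_i)$, where $z$ is a proper, possibly empty, suffix of $\code(K[i])$. Such a rotation begins with $z00$.

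The string $z00$ contains $00$ only at its end, so none of these strings is a proper prefix of another. Hence the rotations are distinct, and are sorted first by $z00$ and then by $i$. The empty $z$ comes first, so $x$ is the smallest rotation.

The last letters of the rotations with a given $z$ are obtained from $K$ as follows. Delete the letters whose codeword does not end in $z$, and replace every other letter by the bit that precedes this suffix in its codeword. This operation turns a stripe into a stripe or into the empty string. A stripe uses at most two letters, so its image is nonempty for at most $2\lambda$ choices of $z$. Therefore the string $B$ of all last letters consists of at most $2\lambda p$ stripes, and this description computes them.

It remains to account for $\$$. The nonempty suffixes of $x$ are ordered like the rotations that start at the same positions. This is clear unless one suffix $z'$ is a proper prefix of another. In that case the rotation of the shorter suffix continues after $z'$ with $x$, while the other continues with a different rotation of $x$, which is larger. So $\BWT(x)=B[0]\,\$\,B[1]B[2]\cdots$, and this adds at most two stripes.
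\end{proof}

\subsection{From Shift Programs to Texts}

\begin{lemma}\label{lem_program}
Consider a shift program with $\ell>s$ steps, weight $W'$ and largest width $e_{\max}$, whose first $s$ steps are plain shifts. Suppose that the permutation $f$ it computes is a single cycle. Put $\lambda=2(\lceil\lg\ell\rceil+e_{\max})+3$. There is a binary text $x$ of length $n=\lambda\ell2^s$ such that $\BWT(x)$ consists of at most $2\lambda W'+2$ stripes, and for all $0\le r<2^s$:
\begin{enumerate}
\item[(i)] for $0\le j<s$, the character $x[\,n-2-\lambda(\ell r+j)\,]$ is bit $j$ of $f^r(0)$;
\item[(ii)] a pattern of length $\lambda s$, computable from $f^r(0)$, $\ell$ and $e_{\max}$, occurs in $x$ only at position $n-\lambda(\ell r+s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0,\dots,f_{\ell-1}$ be the steps. We index a string $K$ of length $N=\ell2^s$ by the pairs $(j,v)$, with $0\le j<\ell$ and $v\in\zo^s$, in lexicographic order. Set
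\[
K[j,v]=\big((j+1)\bmod\ell,\ \text{the label of $v$ in step $j$}\big).
\]
We write the two fields with $\lceil\lg\ell\rceil$ and $e_{\max}$ bits, padding each with leading zeros.

We claim that
\begin{equation}\label{eq_lf}
\LF(j,v)=\big((j+1)\bmod\ell,\ f_j(v)\big).
\end{equation}
The right-hand side is a permutation, so it suffices to show that it sorts positions first by letter and then by index. A smaller letter gives a smaller image, because the label of a shift is a prefix of its result, and the label of an increment says whether its result is nonzero. Now take two positions with the same letter. They belong to the same step. If it is an increment, neither register wraps around, so their order is kept. If it is a shift, the two registers agree on $v_1\cdots v_{e-1}$ and on $v_s$. Their order, both before and after the step, is then the order of $v_e\cdots v_{s-1}$. This proves \eqref{eq_lf}. Since $f$ is a single cycle, so is $\LF$.

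Within a shift of width $e$, the positions with fixed $v_1\cdots v_{e-1}$ form an interval on which the letter depends only on $v_s$. This interval is a stripe. An increment gives two stripes. So $K$ consists of at most $W'$ stripes. Let $x$ be the text of Lemma \ref{lem_binary}.

The codeword of $K[\LF^\tau(0)]$ occupies positions $n-\lambda(\tau+1)$ to $n-\lambda\tau-1$ of $x$. The last bit of its label is at position $n-\lambda\tau-2$. For $\tau=\ell r+j$ with $j<s$, the register is $f^r(0)$ after $j$ plain shifts, so the label is bit $j$ of $f^r(0)$. This proves (i).

For (ii), let $b_j$ be bit $j$ of $f^r(0)$, and take the pattern
\[
\code(s,b_{s-1})\cdots\code(2,b_1)\code(1,b_0).
\]
By the previous paragraph it occurs at the stated position. It begins with $00$, so every occurrence is aligned with the codewords. Its last letter can only arise at a time $\tau=\ell r'$, and its labels then spell $f^{r'}(0)$. Since $f$ is a single cycle, $r'=r$.
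\end{proof}

\subsection{Proof of Theorem \ref{thm_sim}}

\paragraph{Closing the computation into one cycle.}
Add a direction wire $d$, and regard $(y,d,c)$ as an $s$-bit number. Let $\bar c=2^q-1-c$ be the bitwise complement of $c$. Define a permutation $f$ by the following \emph{round}:
\begin{enumerate}
\item If $d=0$, replace $y$ by $g_c(y)$. If $d=1$, replace $y$ by $g_{\bar c}^{-1}(y)$.
\item Increment the number $(y,d,c)$ modulo $2^s$.
\end{enumerate}
Starting from $(y,0,0)$, the first $2^q$ rounds apply $g_0,\dots,g_{2^q-1}$, and the next $2^q$ rounds undo them in reverse order. The last of these increments is the only one that carries into $y$, and it yields $(y+1\bmod 2^a,0,0)$. The low $q+1$ bits count rounds modulo $2^{q+1}$. So the orbit of $0$ first returns to $0$ after $2^{a+q+1}$ rounds, and $f$ is a single cycle. Moreover,
\begin{equation}\label{eq_round}
f^{\,y\cdot2^{q+1}+c}(0)=y^{(c)}\cdot2^{q+1}+c\qquad\text{for all $y$ and }0\le c\le2^q .
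\end{equation}

\paragraph{Writing a round as a shift program.}
The first part of a round is a reversible circuit of weight $O(W+q)$. It runs $G$ with every gate conditioned on $d=0$, complements $c$, runs $G^{-1}$ with every gate conditioned on $d=1$, and complements $c$ again. Conditioning a gate increases its width by one.

Since $s$ plain shifts compose to the identity, $s-1$ plain shifts followed by the shift given by $\pi$ apply $\pi$ to the leading bits and change nothing else. With $s$ more plain shifts, split between the beginning and the end, we can apply $\pi$ to any consecutive wires. In particular, $O(s)$ steps swap two adjacent wires, and $O(s^3)$ steps of constant weight permute the wires arbitrarily. A gate of width $e$ on any wires thus takes $O(s^3)$ steps, of total weight $O(s^3)+2^e$.

Translate all gates in this way, append one increment, and prepend $s$ plain shifts. We obtain a shift program for $f$ whose length $\ell$ and weight $W'$ are $O(s^3(W+s))$. Its length and largest width depend only on the wiring of $G$.

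\paragraph{The text.}
Apply Lemma \ref{lem_program}. Here $\lambda$ and $\lg n$ are $O(s+\lg W)$. This gives the bounds on $n$ and, by Lemma \ref{lem_stripes}, on $|\RLX(x)|$. Property (i) follows from \eqref{eq_round} and Lemma \ref{lem_program}(i). For (ii), locate the pattern of the state $y^{(c)}2^{q+1}+c$. Its position gives $r=y\cdot2^{q+1}+c$, and hence $y$. Every part of the construction takes time $(W+s)^{O(1)}$. This completes the proof of Theorem \ref{thm_sim}. \qed

\section{A Tight Time-Space Trade-off}\label{sec_lb}

In this section we prove the following reduction, of which Theorem \ref{thm_main} is a consequence.

\begin{theorem}\label{thm_reduction}
There is an absolute constant $C_0\ge1$ with the following property. Fix $0<\eps<1$ and a query program for \textsc{Access} or for \textsc{Locate}. Let $m$ be sufficiently large and let $d\ge\lg m$. Suppose that every binary text with $n\ge2^m$ and $|\RLX(x)|\le2^{C_0d/\eps}$ has a memory image with $S\cdot T\le n^{1-\eps}$. Then $\Count_{m,d}$ has a nondeterministic circuit of size
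\[
2^{(1-\eps/2)m+C_0d/\eps}.
\]
\end{theorem}

We first derive the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that a data structure as in the theorem exists. Put $\gamma=\eps^2/(8C_0)$ and $d=\lceil\gamma m\rceil$. For large $m$ we have $C_0d/\eps\le\eps m/4$. So the texts in Theorem \ref{thm_reduction} satisfy $|\RLX(x)|\le n^\eps$, and $\Count_{m,d}$ has nondeterministic circuits of size $2^{(1-\eps/4)m}\le2^{(1-\gamma)m}$. This contradicts Hypothesis \ref{hyp}.

For the strong form, take the constant $D$ that belongs to $\gamma=\eps/4$, and put $d=\lceil D\lg m\rceil$. Now $2^{C_0d/\eps}=m^{O_\eps(1)}\le(\lg n)^{O_\eps(1)}$, and the circuits again have size at most $2^{(1-\gamma)m}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Put $\eps'=\eps/(3C)$. On long texts with $|\RLX(x)|\le n^{\eps'}$, such a data structure has $S\cdot T\le n^{\eps/3}\,t+n^{1-\eps}\le n^{1-\eps'}$. This contradicts Theorem \ref{thm_main}.
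\end{proof}

\paragraph{Setup and Notation.}
Let $\varphi$ be a formula of depth $d$ on $m$ variables, with AND and OR gates and with literals at the leaves. Let $\#\varphi$ be its number of satisfying assignments. Put
\[
b=\Big\lceil\frac{2(2d+4)}{\eps}\Big\rceil,\qquad k=\Big\lceil\frac mb\Big\rceil,\qquad h=2^b,\qquad\beta=b+2d+4,\qquad P=2^\beta .
\]
Then
\begin{equation}\label{eq_params}
\beta=O(d/\eps),\qquad k\le m\le2^d,\qquad m\le k\beta\le(1+\eps/2)\,m+\beta .
\end{equation}
Since $P\ge m^2$, the prime number theorem gives at least $k$ primes between $P/2$ and $P$ when $m$ is large. Fix $k$ of them. Their product exceeds $2^{kb}\ge2^m$, so it suffices to verify $\#\varphi\equiv N\pmod p$ for each. From now on $p$ denotes one of these primes.

Add $kb-m$ unused variables to $\varphi$, and split the variables into $k$ blocks of $b$. For $0\le i<b$, let $B_i\in\F_p[z]$ be the polynomial of degree less than $h$ that maps each $z\in\{0,\dots,h-1\}$ to bit $i$ of $z$. In $\varphi$, replace variable $i$ of block $j$ by $B_i(z_j)$. Replace negation by $1-X$, AND by $XY$, and OR by $1-(1-X)(1-Y)$. This gives a polynomial $\Phi(z_1,\dots,z_k)$ of degree at most $\Delta=2^dh$. For $0\le j\le k$ define
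\[
\Phi_j(z_1,\dots,z_j)=\sum_{0\le z_{j+1},\dots,z_k<h}\Phi(z_1,\dots,z_k).
\]
Then $\Phi_k=\Phi$, and $\Phi_0=2^{kb-m}\,\#\varphi$ in $\F_p$.

\subsection{A Text Containing All Partial Sums}

\begin{lemma}\label{lem_sums}
There is a binary text $x$ with $2^m\le n\le2^{(1+\eps/2)m+O(\beta)}$ and $|\RLX(x)|\le2^{O(\beta)}$ that has the following property. Given $\varphi$, $j$ and $\rho_1,\dots,\rho_j\in\F_p$, the value $\Phi_j(\rho_1,\dots,\rho_j)$ can be computed in time $2^{O(\beta)}$ with $2\beta$ \textsc{Access} queries to $x$, or with two \textsc{Locate} queries. The length $n$ is computable from $\varphi$ in the same time.
\end{lemma}

\begin{proof}
We build a clocked circuit. Its clock is $c=(j,z_1,\dots,z_k)$, where $j$ has $\lceil\lg(k+1)\rceil$ bits and each $z_i$ has $\beta$ bits. Define elements of $\F_p$ by
\[
E(c)=\Phi(z_1,\dots,z_k)\cdot\prod_{i=1}^k\mathbf 1[\,i\le j\text{ or }z_i<h\,],
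\qquad
A(c)=\sum_{c'<c}E(c').
\]
The $z_i$ are reduced modulo $p$ inside $\Phi$, and are compared with $h$ as integers. The clock values that begin with $(j,\rho_1,\dots,\rho_j)$ form an interval of length $P^{k-j}$. If $c$ is its first element, then
\begin{equation}\label{eq_diff}
\Phi_j(\rho_1,\dots,\rho_j)=A(c+P^{k-j})-A(c).
\end{equation}

The work wires form three registers $R_1,R_2,R_3$ of $\beta$ bits. We implement the update $R_1\leftarrow R_1+E(c)R_2$ by the method of Ben-Or and Cleve \cite{BC}. The function $E$ is given by an expression with operations $XY$ and $1-X$, in which each leaf is a function of $j$ and a single $z_i$. If the $k$ indicators are multiplied in a balanced tree, the expression has depth $O(d)$. For each subexpression $X$ and any two distinct registers $U,V$, we construct circuits for $U\leftarrow U\pm XV$ that leave the other two registers unchanged. They need to be correct only when all registers hold values below $p$.
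\begin{itemize}
\item For a leaf $X$, use one gate on the wires of $j$, $z_i$, $U$ and $V$. It acts as the identity if $U\ge p$ or $V\ge p$, and performs the update modulo $p$ otherwise. This is a permutation.
\item For $1-X$, perform $U\leftarrow U\pm V$ with one gate, and then $U\leftarrow U\mp XV$.
\item For $XY$, let $Z$ be the third register and perform
\[
Z\leftarrow Z+YV,\qquad U\leftarrow U\pm XZ,\qquad Z\leftarrow Z-YV,\qquad U\leftarrow U\mp XZ .
\]
This restores $Z$ and changes $U$ by $\pm XYV$.
\end{itemize}
The resulting circuit has $2^{O(d)}$ gates of width at most $4\beta$, so its weight is $2^{O(\beta)}$. No gate changes the clock. If $y=(\alpha,1,0)$ with $\alpha\in\F_p$, then $y^{(c)}=(\alpha+A(c),1,0)$.

Let $x$ be the text of Theorem \ref{thm_sim}. By \eqref{eq_params}, $m\le s\le(1+\eps/2)m+O(\beta)$ and $s\le2^{O(\beta)}$. This gives the bounds on $n$ and $|\RLX(x)|$. To obtain $A(c)$ with \textsc{Access}, read the first register of $y^{(c)}$ for $y=(0,1,0)$. To obtain it with \textsc{Locate}, find the $y$ with $y^{(c)}=(0,1,0)$, which is $(-A(c),1,0)$. Now use \eqref{eq_diff}.
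\end{proof}

\subsection{Verifying a Memory Image}

Fix bounds $S$ and $T$. The verifier receives $\varphi$, $N$ and an arbitrary string $M$ of $S$ bits, which it treats as a memory image of the text in Lemma \ref{lem_sums}. To make a query, it runs the query program on $M$ for at most $T$ steps and then undoes all writes. It repeats this $O(\beta)$ times with fresh random bits and takes the most frequent answer. If it cannot interpret the answers as a field element, it rejects.

The verifier runs the sum-check protocol \cite{LFKN}. It sets $\sigma_0=2^{kb-m}N\in\F_p$, and does the following for $j=1,\dots,k$.
\begin{enumerate}
\item For every $z\in\F_p$, use Lemma \ref{lem_sums} to obtain from $M$ a claimed value $\theta_j(z)$ of $\Phi_j(\rho_1,\dots,\rho_{j-1},z)$.
\item Reject unless $\theta_j$ is a polynomial of degree at most $\Delta$ and $\sum_{z<h}\theta_j(z)=\sigma_{j-1}$.
\item Draw $\rho_j\in\F_p$ uniformly at random, and set $\sigma_j=\theta_j(\rho_j)$.
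\end{enumerate}
Finally, it evaluates $\Phi(\rho_1,\dots,\rho_k)$ from $\varphi$, and accepts if the result equals $\sigma_k$.

\begin{lemma}\label{lem_verifier}
The verifier runs in time $T\cdot2^{O(\beta)}$. If $\#\varphi\equiv N\pmod p$ and $M$ is a correct image with query time at most $T$, it accepts with probability at least $7/8$. If $\#\varphi\not\equiv N\pmod p$, then for every $M$ it accepts with probability at most $1/8$.
\end{lemma}

\begin{proof}
There are at most $2\beta kp=2^{O(\beta)}$ queries, and the remaining work takes time $2^{O(\beta)}$. With a correct image, $O(\beta)$ repetitions make all answers correct with probability at least $7/8$. In that case all tests pass.

Suppose that $\#\varphi\not\equiv N$. Since $p$ is odd, $\sigma_0\ne\Phi_0$. If $\sigma_{j-1}\ne\Phi_{j-1}(\rho_1,\dots,\rho_{j-1})$ and $\theta_j$ passes its test, then $\theta_j$ and $\Phi_j(\rho_1,\dots,\rho_{j-1},\cdot)$ are different polynomials of degree at most $\Delta$. Both are fixed before $\rho_j$ is drawn, so they agree at $\rho_j$ with probability at most $\Delta/p$. The final test can pass only if they agree in some round. This has probability at most
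\[
\frac{k\Delta}{p}\le\frac{2^d\cdot2^{d+b}}{2^{b+2d+3}}=\frac18 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_reduction}}

A formula of depth $d\ge\lg m$ is described by $2^{O(d)}$ bits. So there are at most $2^{S+2^{O(\beta)}}$ triples $(\varphi,N,M)$. By Hoeffding's inequality and a union bound, there is a fixed list of $O(S)+2^{O(\beta)}$ outcomes of the verifier's random choices with the following property. For every triple, the fraction of listed outcomes on which the verifier accepts is within $1/4$ of its acceptance probability.

Consider the algorithm that guesses $M$, runs the verifier on all listed outcomes, and accepts if more than half of the runs accept. It takes time $S\cdot T\cdot2^{O(\beta)}$. By Lemma \ref{lem_verifier}, it never accepts when $\#\varphi\not\equiv N\pmod p$. It has an accepting guess when $\#\varphi\equiv N\pmod p$ and the text has an image of at most $S$ bits with query time at most $T$.

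A nondeterministic RAM computation of $\tau$ steps becomes a nondeterministic circuit of size $\tau\,(w+\lg\tau)^{O(1)}$. The circuit guesses the result of every memory read, sorts the memory accesses by address and time, and checks that they are consistent \cite{GS}. We hard-wire $p$ and the list of outcomes. Here $w+\lg\tau=O(m+\beta)$ for the values of $S$ and $T$ used below, so the circuit has size $S\cdot T\cdot2^{O(\beta)}$.

Let $n_1=2^{(1+\eps/2)m+O(\beta)}$ be the upper bound on $n$ in Lemma \ref{lem_sums}, and let $\Lambda=2n_1^{1-\eps}$. Build the circuit above for each power of two $S\le\Lambda$, with $T=\lfloor\Lambda/S\rfloor$, and take the OR of these circuits. If $C_0$ is large enough, the text of Lemma \ref{lem_sums} satisfies $|\RLX(x)|\le2^{C_0d/\eps}$. By assumption it then has an image whose size and query time have product at most $\Lambda/2$, and this image fits one of our pairs $(S,T)$. So the OR accepts exactly when $\#\varphi\equiv N\pmod p$.

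Finally, take the AND over the $k$ primes, with separate guesses. The resulting circuit decides $\Count_{m,d}$, and its size is
\[
\Lambda\cdot2^{O(\beta)}=2^{(1-\eps)(1+\eps/2)m+O(\beta)}\le2^{(1-\eps/2)m+C_0d/\eps}.
\]
This completes the proof of Theorem \ref{thm_reduction}. \qed

\section{Completeness of Local Decoding}\label{sec_complete}

In this section we prove Theorems \ref{thm_pspace} and \ref{thm_cell}.

\paragraph{Setup and Notation.}
Fix a deterministic Turing machine $\mathcal M$ with one work tape, whose head moves in every step. The tape has $s$ cells and initially holds a query $u$. The machine has read-only access to a database $Y\in\zo^H$, where $H\le2^s$. Each transition may depend on the bit of $Y$ whose address is written on a fixed track of the first $\lceil\lg H\rceil$ cells. Addresses beyond the end of $Y$ return $0$. On every query the machine stays within its $s$ cells and halts with an answer $\mathcal M^Y(u)\in\zo$. Up to constant factors in $s$, this is the usual model of space-bounded computation on a read-only input.

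\begin{lemma}\label{lem_space}
For every $s$ and $Y$ there is a binary text $x$ of length $2^{\Theta(s)}$ with $|\RLX(x)|\le H\cdot s^{O(1)}$, such that $x[i(u)]=\mathcal M^Y(u)$ for every query $u$. For fixed $s$ and $H$, the position $i(u)$ and the length of $x$ do not depend on $Y$. The position and a stripe list for $\BWT(x)$ are computable in time $(H+s)^{O(1)}$.
\end{lemma}

We first prove the two theorems, assuming the lemma. We will use that $x[i]$ can be computed from a stripe list for $\BWT(x)$ with $O(\lg n)$ bits of work space. Indeed, one scan of the list evaluates $\LF$, and it suffices to iterate this at most $n$ times.

\begin{proof}[Proof of Theorem \ref{thm_pspace}]
(a) The procedure just described, after converting the file to a stripe list, shows that the problem is in $\PSPACE$. It can also check that the file is valid, by checking that $\LF$ is a single cycle. For hardness, let $\mathcal M$ decide a $\PSPACE$ language in space $s=m^{O(1)}$ on inputs of length $m$. Apply Lemma \ref{lem_space} with a trivial database, and map the input $u$ to $(\RLX(x),i(u))$.

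(b) If $\PSPACE\subseteq\Ppoly$, store the file together with a polynomial-size circuit for the problem in (a), and answer a query by evaluating the circuit. For the converse, note that the text in the hardness proof depends only on $m$, and has $|\RLX(x)|\le m^{O(1)}$. Hard-wire its memory image into a circuit that computes $i(u)$ and simulates the query program. Randomness is removed by taking the majority of $O(m)$ runs and fixing random bits that are good for all $u$. This gives a circuit of size $(S+T+m)^{O(1)}$ for the language.

(c) Use the same circuit for a language in space $s=\Theta(m)$. Then $n=2^{\Theta(m)}$ and $|\RLX(x)|\le(\lg n)^{O(1)}$. If the circuit must have size $2^{\Omega(m)}$, then $S+T\ge n^{\Omega(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cell}]
Given (a), store the text of Lemma \ref{lem_space}, and answer the query $u$ by $\textsc{Access}(i(u))$. Since $\lg n=\Theta(s)$, this proves (b). Conversely, decoding is a problem with work space $s=\Theta(\lg n)$ whose database is the stripe list. By Lemma \ref{lem_stripes} this list has $O(|\RLX(x)|\lg n)$ bits, so (b) implies (a).
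\end{proof}

\subsection{Proof of Lemma \ref{lem_space}}

We traverse the configuration graph of $\mathcal M$ along an Euler tour, as in \cite{LMT}. Write a configuration with $O(s)$ bits, marking the state in the cell under the head. A step of $\mathcal M$ applies one of a constant number of \emph{rules}. A rule specifies a database bit, the contents of the two cells between which the head moves, and their new contents. At most one rule applies to any configuration. None applies to a halting configuration or to a malformed string. Each rule is an injective partial map. This map, its inverse, and the tests for where they are defined have Boolean circuits with $O(s)$ gates and one lookup in $Y$.

Join each configuration to its successor by an undirected edge. The component of the initial configuration contains a halting configuration, and every vertex has at most one successor. By counting edges, the component is a tree in which exactly one vertex has no successor. So it contains an accepting configuration if and only if $\mathcal M^Y(u)=1$.

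Give each configuration a forward and a backward \emph{port} for every rule, and add unused ports until their number is a power of two. A \emph{dart} is a configuration together with a port, and is written with $q=\Theta(s)$ bits. An edge produced by a rule links that rule's forward port at its source to its backward port at its target. Let $\mathrm{flip}$ exchange the two darts of each edge and fix all other darts. Let $\mathrm{rot}$ advance the port cyclically, and put $\theta=\mathrm{rot}\circ\mathrm{flip}$. The permutation $\mathrm{rot}$ has one cycle for each vertex. Composing it with the transpositions of a tree, one edge at a time, merges two different cycles each time. Hence $\theta$ is a single cycle on the darts of the component of the initial configuration.

Add a counter $\nu$ of $q+1$ bits and a flag $\xi$ of one bit. For a dart $\delta$, let $\nu'=\nu+1\bmod2^{q+1}$ if its configuration is accepting, and $\nu'=\nu$ otherwise. Define
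\[
\Theta(\delta,\nu,\xi)=\big(\theta(\delta),\ \nu',\ \xi\oplus\mathbf 1[\nu\ne0]\oplus\mathbf 1[\nu'\ne0]\big).
\]
This is a permutation. Start from a dart of the initial configuration with $\nu=\xi=0$. During $2^q$ iterations the counter does not overflow, the flag equals $\mathbf 1[\nu\ne0]$, and every dart of the component is visited. So the final flag is $\mathcal M^Y(u)$.

Both $\Theta$ and $\Theta^{-1}$ have Boolean circuits with $O(s)$ gates and $O(1)$ lookups. We make them reversible as in \cite{Ben}. To perform $v'\leftarrow v'\oplus\Theta(v)$, evaluate each Boolean gate into a fresh zero wire, add the output to $v'$, and undo the evaluation. Following this by $v\leftarrow v\oplus\Theta^{-1}(v')$ and a swap maps $(v,0)$ to $(\Theta(v),0)$, and returns all auxiliary wires to zero. A lookup becomes one gate that adds the addressed bit of $Y$ to a wire. It has width $\lceil\lg H\rceil+1$, and hence weight $O(H)$.

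We obtain a reversible circuit with $O(s)$ wires and weight $O(H+s)$, whose wiring does not depend on $Y$. Add $q$ clock wires that it ignores, and apply Theorem \ref{thm_sim}. Let $y$ consist of a dart of the initial configuration for $u$, with zeros on all other wires. The position $i(u)$ is the one that holds the flag of $y^{(2^q)}$. \qed

\appendix

\section{Proof of Fact \ref{fact_lf}}\label{app_lf}

Let $\psi=\LF^{-1}$ and $F[i]=K[\psi(i)]$, so that $F$ is $K$ in sorted order. Define the infinite strings $\omega_i=F[i]F[\psi(i)]F[\psi^2(i)]\cdots$. If $i<j$, then either $F[i]<F[j]$, or $F[i]=F[j]$ and $\psi(i)<\psi(j)$. Hence $\omega_i\le\omega_j$. Equality would give $\psi^k(i)<\psi^k(j)$ for all $k$. This is impossible, because $\psi^k(j)=0$ for some $k$. So $\omega_0<\dots<\omega_{N-1}$.

For $i=\LF^\tau(0)$, letter $k$ of $\omega_i$ is $K[\LF^{\tau-k-1}(0)]=u[(k-\tau)\bmod N]$. Thus $\omega_i$ repeats the rotation of $u$ that starts at position $-\tau\bmod N$. The last letter of this rotation is $u[N-1-\tau]=K[i]$. Taking $\tau=0$ shows that $u$ is the smallest rotation. \qed

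\section{The $\RLX$ Benchmark and Other Encodings of the BWT}\label{app_rlx}

\begin{proof}[Proof of Lemma \ref{lem_stripes}]
In a stripe with $a\ne b$, the Move-to-Front value is $1$ from the third position on. In a stripe with $a=b$, it is $0$ from the second position on. So every symbol of $\bar m$ other than the value $1$ begins at one of the first two positions of a stripe. Let $e\le2p$ be the number of these symbols, and let $f$ be the number of ones. Then
\[
H_0(\bar m)\le e\lg(n+1)+f\lg(1+e/f)\le e\lg(n+1)+2e ,
\]
where the term with $f$ is absent if $f=0$. The frequency table has at most $e+1$ entries. Hence $|\RLX(x)|=O(p\lg n)$.

For the converse, fix a most frequent symbol of $\bar m$. Each occurrence of any other symbol contributes at least one bit to $H_0(\bar m)$, so there are at most $H_0(\bar m)$ of them. Each symbol of $\bar m$ encodes a stripe, and so does each block of consecutive ones. There are three cases.
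\begin{itemize}
\item If the most frequent symbol is the value $1$, then $p\le2H_0(\bar m)+1$.
\item If it names a run, then $p\le|\bar m|\le2H_0(\bar m)+1$, since no two run symbols are adjacent.
\item If it is the value $2$, then $p\le|\bar m|\le H_0(\bar m)+5$. Indeed, this value can arise only at $\$$, at the first occurrence of each bit, and at the first occurrence of each bit after $\$$. \qedhere
\end{itemize}
\end{proof}

\paragraph{File format.}
Only Theorem \ref{thm_pspace}(a) depends on how the entropy code is realized. We use enumerative coding \cite{Cover}. The file contains the frequency table and one integer below the number of strings with these frequencies, which is at most $2^{H_0(\bar m)}$. This integer specifies the set of positions not occupied by the most frequent symbol, in the combinatorial number system, and the arrangement of the symbols at those positions. There are at most $H_0(\bar m)$ such positions. So the file and the stripe list can be converted into each other in time polynomial in their lengths.

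\paragraph{Other encodings.}
Our lower bounds use only that a string with $p$ stripes is encoded in $p\,(\lg n)^{O(1)}$ bits. This also holds if run lengths are written in binary and the remaining values are entropy-coded separately, which is the other form of the benchmark in \cite{SW}. It holds for LZ77 and for the smallest grammar applied to $\BWT(x)$, since a stripe takes $O(1)$ self-referential phrases or $O(\lg n)$ rules.

\end{document}
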